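\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\renewcommand{\phi}{\varphi}

\title[A descent to degree one proves secant-regularity]{A descent to degree one proves secant-regularity for products with a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ll$ be a very ample, non-special and not secant defective line bundle on an integral projective variety $Y$ of dimension $r\ge 2$. We give a short, self-contained proof that $(Y\times\PP^m,\Ll\boxtimes\Oo(t))$ is not secant defective for any $t\ge2$, provided $h^0(Y,\Ll)\ge 3(r+1)(r+m)$. The case $m=2$ contains the theorem of Ballico, Bernardi and Ma\'ndziuk on tensoring by a plane, with a quadratic bound in place of their cubic one.
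\end{abstract}

\maketitle

\section*{Introduction}

By Terracini's Lemma, the secant varieties of a projective variety have the expected dimensions exactly when general double points impose as many conditions as possible on its hyperplane sections. J.~Alexander and A.~Hirschowitz settled this interpolation problem for Veronese varieties (cf.\ \cite{ah95}) by means of their \emph{Differential Horace} method (cf.\ \cite{ah92,ah00}). For Segre-Veronese varieties with all degrees at least $3$, it was settled by F.~Galuppi and A.~Oneto for two factors (cf.\ \cite{go}). H.~Abo, M.C.~Brambilla, F.~Galuppi and A.~Oneto (cf.\ \cite{abgo}) and E.~Ballico (cf.\ \cite{b24}) extended this to any number of factors, and the last paper also allows factors of degree $2$.

One way to reach many factors is to add them one at a time to an arbitrary non-defective pair $(Y,\Ll)$. E.~Ballico did so for a factor $\PP^1$ (cf.\ \cite[Theorem 2]{b25}), and E.~Ballico, A.~Bernardi and T.~Ma\'ndziuk for a factor $\PP^2$. Writing $\Ll[t]:=\Ll\boxtimes\Oo(t)$, their result reads as follows.

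\begin{theorem*}[{\cite[Theorem 1]{bbm}}]
Suppose that $Y$ is an integral projective variety, that $\Ll$ is very ample with $h^1(Y,\Ll)=0$, and that $(Y,\Ll)$ is not secant defective. Put $r:=\dim Y$, and suppose that $\alpha:=h^0(Y,\Ll)$ is at least the number $\alpha_0(r)$ given by
\[
\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&\ge 8\\ \hline
\alpha_0(r)&60&60&98&133&176&231&\frac1{81}(27r^3+144r^2+210r+79).
\end{array}
\]
Then $(Y\times\PP^2,\Ll[t])$ is not secant defective for any $t\ge2$.
\end{theorem*}

The proof in \cite{bbm} relies on the theorem for $\PP^1$ and on a Horace lemma in codimension two. It distinguishes the cases $t=2$, $t=3$, $t=4$ and $t\ge5$, and it reaches the smallest values of $\alpha$ by a computational check. The proof given here needs none of this, and it yields more.

\begin{theorem*}[Theorem \ref{main}]
Let $(Y,\Ll)$ be as above, with the numerical hypothesis replaced by
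\[
r\ge2\qquad\text{and}\qquad\alpha\ge3(r+1)(r+m)
\]
for some $m\ge 1$. Then $(Y\times\PP^m,\Ll[t])$ is not secant defective for any $t\ge2$.
\end{theorem*}

The argument has two ingredients. The first is a Horace step along $H=Y\times\PP^{m-1}$, which lowers the degree by one and leaves some simple points and a few double points on $H$. We never try to remove these points. They become part of the trace in the next step, so the same step can be repeated down to degree one. The second ingredient handles degree one. There we spread the double points evenly over the coordinate points of $\PP^m$, and the problem splits into $m+1$ problems on $Y$. This specialization may leave a few unwanted sections, but the simple points inherited from the last Horace step eliminate them. Two numerical inequalities suffice for all $t$ and $m$.

\smallskip

Both ingredients have precedents. Lemma \ref{horace} is a special case of the Horace Differential Lemma of \cite{ah92,ah00}; we include its proof, which takes a few lines on a product. The splitting in degree one is a form of the technique of \cite{aop}, close to the Segre induction of \cite[Section 4]{abgo}. Our mixed schemes, and the use of their simple points to finish the case $t=2$, already occur in \cite{b25} and \cite{bbm}. The simplification comes from the estimate \eqref{estimate} and from the uniform descent. For $m=1$ the bound $\alpha>(r+1)^2$ of \cite{b25} is better than ours. Factors of arbitrary dimension are also treated in \cite{b24}; we have not compared the numerical hypotheses, and we claim no priority for allowing $m>2$.

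\smallskip

Section \ref{prelim} fixes the notation and proves the Horace step. Section \ref{mainsec} treats degree one and proves Theorem \ref{main}. In Section \ref{appl} we deduce the theorem of \cite{bbm} and a version with many factors. The two inequalities are verified in Section \ref{claims}.

\section{Preliminaries}\label{prelim}

We work over an algebraically closed field. A \emph{double point} of a variety $X$ is the subscheme defined by $\Ii_{p,X}^2$, where $p$ is a smooth point of $X$. Its degree is $\dim X+1$.

\begin{definition}
Let $\Rr$ be a line bundle on an integral projective variety $X$, with $h^1(X,\Rr)=0$. We call $(X,\Rr)$ \emph{not secant defective} if a general union $Z$ of any number of double points satisfies
\[
h^0(X,\Ii_Z\otimes\Rr)=\max\{0,\,h^0(X,\Rr)-\deg Z\}.
\]
\end{definition}

\begin{remark}[Terracini Lemma]
The condition says that $h^0$ or $h^1$ of $\Ii_Z\otimes\Rr$ vanishes, which is the definition in \cite{bbm}. For $\Rr$ very ample and in characteristic zero, it means that all secant varieties have the expected dimension (cf.\ \cite[Cor.~1.11]{a}). We will not need this translation.
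\end{remark}

\begin{notation}\label{setting}
Throughout the paper:
\begin{itemize}
\item $Y$ is an integral projective variety of dimension $r\ge2$;
\item $\Ll$ is a very ample line bundle on $Y$ with $h^1(Y,\Ll)=0$, the pair $(Y,\Ll)$ is not secant defective, and $\alpha:=h^0(Y,\Ll)$;
\item $X_m:=Y\times\PP^m$ with $m\ge 1$, and $d:=\dim X_m=r+m$;
\item $x_0,\dots,x_m$ are the coordinates of $\PP^m$, and $H:=\{x_m=0\}=Y\times\PP^{m-1}$.
\end{itemize}
For $t\ge0$ the K\"unneth formula gives $h^1(X_m,\Ll[t])=0$ and
\[
N_t:=h^0(X_m,\Ll[t])=\binom{m+t}{m}\alpha,\qquad
\beta_t:=h^0(H,\Ll[t]_{|H})=\binom{m+t-1}{m-1}\alpha .
\]
In particular $N_t=N_{t-1}+\beta_t$ for $t\ge1$.
\end{notation}

\begin{notation}
A scheme \emph{of type} $(z,u,v)$ is a disjoint union of $z$ double points of $X_m$, $u$ double points of $H$ and $v$ simple points of $H$. For a general scheme $Z$ of this type we set
\[
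\phi_t(z,u,v):=h^0(X_m,\Ii_Z\otimes\Ll[t]),\qquad e_t(z,u,v):=N_t-(d+1)z-du-v .
\]
We always have $\phi_t\ge\max\{0,e_t\}$. The schemes of a given type form an irreducible family. Hence, by semicontinuity, $\phi_t(z,u,v)\le h^0(X_m,\Ii_{Z'}\otimes\Ll[t])$ for \emph{every} $Z'$ of type $(z,u,v)$.
\end{notation}

\subsection{Adding simple points}

\begin{remark}\label{simple}
Let $V$ be a finite-dimensional space of sections of a line bundle, and let $T$ be an integral subvariety on which no nonzero element of $V$ vanishes identically. Then the elements of $V$ vanishing at $v$ general points of $T$ form a space of dimension $\max\{0,\dim V-v\}$. Indeed, as long as a nonzero section is left, it does not vanish at the next general point.
\end{remark}

\subsection{The Horace step}

\begin{lemma}[Horace Differential Lemma on a product]\label{horace}
Let $t\ge2$ and assume that $(H,\Ll[t]_{|H})$ is not secant defective. If $z,u,v,a,b$ are non-negative integers with $\beta_t-du-v=da+b$, then
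\[
\phi_t(z+a+b,u,v)\le\phi_{t-1}(z,b,a).
\]
\end{lemma}

\begin{proof}
We work in the chart $x_0=1$ and write its points as $(p,x)$, with $p\in H$ and $x=x_m$. Choose $z$ general points $q$ of $X_m$ and $u+v+a+b$ general points $p$ of $H$, and trivialize $\Ll$ near their images in $Y$. Let $D$ denote the differential with respect to $p$.

For a scalar $s\ne0$, each section of $\Ll[t]$ can be written uniquely as
\[
F=s^3f+xg,\qquad f\in H^0(H,\Ll[t]_{|H}),\quad g\in H^0(X_m,\Ll[t-1]),
\]
where $f$ is viewed as a section not involving $x$. Let $Z_s$ be the scheme of type $(z+a+b,u,v)$ listed on the left below. The equations on the right say that $F$ vanishes on $Z_s$.
\[
\begin{array}{l|l}
u\text{ double points of }H\text{ at }(p,0)& f=Df=0\\
v\text{ simple points }(p,0)& f=0\\
a\text{ double points of }X_m\text{ at }(p,0)& f=Df=0,\quad g=0\\
b\text{ double points of }X_m\text{ at }(p,s^2)& f-s\,\partial_xg=0,\quad g+s^2\partial_xg=0,\quad Dg+s\,Df=0\\
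z\text{ double points of }X_m\text{ at }q& s^3f+xg\in\Ii_q^2
\end{array}
\]
In the fourth row the three expressions are $s^{-3}(F-x\,\partial_xF)$, $\partial_xF$ and $s^{-2}DF$, evaluated at $(p,s^2)$.

These equations are linear in $(f,g)$, with coefficients polynomial in $s$. Now put $s=0$. Then $f$ has to vanish on $u+a$ general double points and $v+b$ general simple points of $H$, of total degree $\beta_t$. So $f=0$, by the assumption on $H$ and Remark \ref{simple}. Since $x(q)\ne0$, the equations on $g$ say that it vanishes on a general scheme of type $(z,b,a)$. Thus the space of solutions has dimension $\phi_{t-1}(z,b,a)$ for $s=0$, and at most this dimension for general $s$.
\end{proof}

\section{Main result}\label{mainsec}

We start in degree one, where the descent will end.

\begin{lemma}\label{degreeone}
If $z\ge u$, $(r+1)z\ge\alpha$ and $v\ge u+m(r-1)$, then
\[
\phi_1(z,u,v)=\max\{0,e_1(z,u,v)\}.
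\]
\end{lemma}

\begin{proof}
Let $o_0,\dots,o_m$ be the coordinate points of $\PP^m$. Write $k:=z+u=k_0+\dots+k_m$, where the integers $k_i$ differ by at most $1$ and $k_m$ is the smallest. Let $W$ be a union of $k$ double points of $X_m$, of which $k_i$ are supported at general points of $Y\times\{o_i\}$.

A section $\sum x_if_i$ of $\Ll[1]$, with $f_i\in H^0(Y,\Ll)$, is singular at $(y,o_i)$ if and only if $f_i$ is singular at $y$ and $f_j(y)=0$ for all $j\ne i$. So $W$ constrains each $f_i$ separately, by $k_i$ general double points and $k-k_i$ general simple points of $Y$. As $(Y,\Ll)$ is not secant defective,
\[
h^0(X_m,\Ii_W\otimes\Ll[1])=\sum_{i=0}^m\max\{0,c_i\},\qquad c_i:=\alpha-k-rk_i .
\]
If no $c_i$ is negative, this sum equals $N_1-(d+1)k=e_1(z,u,0)-u$. If some $c_i$ is negative, the others are at most $r-1$, and the sum is at most $m(r-1)$.

Since $k_m\le k/2\le z$, at least $u$ of the double points of $W$ are supported on $H$. Replacing $u$ of them by double points of $H$ gives a scheme of type $(z,u,0)$ and removes $u$ linear conditions. Therefore
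\begin{equation}\label{estimate}
\phi_1(z,u,0)\le\max\{e_1(z,u,0),\ u+m(r-1)\}.
\end{equation}

Now let $Z$ be a \emph{general} scheme of type $(z,u,0)$. A section of $\Ii_Z\otimes\Ll[1]$ vanishing on $H$ has the form $x_mf$, where $f\in H^0(Y,\Ll)$ is singular at $z$ general points. Since $(r+1)z\ge\alpha$, it is zero. Remark \ref{simple} with $T=H$, the estimate \eqref{estimate} and the assumption on $v$ give
\[
\phi_1(z,u,v)=\max\{0,\phi_1(z,u,0)-v\}\le\max\{0,e_1(z,u,v)\}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $(Y,\Ll)$ be as in Notation \ref{setting}. If $\alpha\ge3(r+1)(r+m)$, then $(X_m,\Ll[t])$ is not secant defective for any $t\ge2$.
\end{theorem}

\begin{proof}
We use induction on $m$. For all $j\ge2$ the pair $(H,\Ll[j]_{|H})$ is not secant defective: it is $(Y,\Ll)$ if $m=1$, and the inductive hypothesis applies if $m>1$.

Fix $t\ge2$ and $z$, and put $e:=e_t(z,0,0)$. We have to show that $\phi_t(z,0,0)\le\max\{0,e\}$. If a scheme imposes independent conditions, then so do its subschemes. We may therefore assume $z\ge\lfloor N_t/(d+1)\rfloor$, that is, $e\le d$.

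Start from $(z_t,u_t,v_t):=(z,0,0)$. For $j=t,\dots,2$ define the next triple of integers by division with remainder:
\begin{equation}\label{recursion}
\beta_j-du_j-v_j=dv_{j-1}+u_{j-1},\qquad 0\le u_{j-1}<d,\qquad z_{j-1}:=z_j-u_{j-1}-v_{j-1}.
\end{equation}
Since $N_j=N_{j-1}+\beta_j$, the number $e_j(z_j,u_j,v_j)$ does not depend on $j$, so it equals $e$. We need the following two inequalities, which are proved in Section \ref{claims}.

\begin{claim}\label{claimA}
If $j\ge2$, $u\le d-1$ and $v\le\beta_{j+1}/d$, then $\beta_j-du-v\ge(m+1)rd$.
\end{claim}

\begin{claim}\label{claimB}
If $u\le d-1$, $v\le\beta_2/d$ and $e_1(z',u,v)\le d$, then $(r+1)z'\ge\alpha$.
\end{claim}

By \eqref{recursion}, Claim \ref{claimA} and descending induction on $j$,
\[
(m+1)r\le v_{j-1}\le\beta_j/d\qquad\text{for } j=t,\dots,2 .
\]
Claim \ref{claimB} then gives $z_1\ge\alpha/(r+1)\ge3d>u_1$. In particular $z_j\ge z_1>0$ for all $j$, so all the triples are non-negative. Moreover
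\[
v_1\ge(m+1)r=d+m(r-1)>u_1+m(r-1).
\]
We can thus apply Lemma \ref{horace} in each degree $j=t,\dots,2$, with $(a,b)=(v_{j-1},u_{j-1})$, and then Lemma \ref{degreeone}:
\[
\phi_t(z,0,0)\le\phi_{t-1}(z_{t-1},u_{t-1},v_{t-1})\le\dots\le\phi_1(z_1,u_1,v_1)=\max\{0,e\}.\qedhere
\]
\end{proof}

\section{Applications}\label{appl}

\begin{proposition}
We have $\alpha_0(r)\ge3(r+1)(r+2)$ for all $r\ge2$. Hence \cite[Theorem 1]{bbm} follows from the case $m=2$ of Theorem \ref{main}.
\end{proposition}

\begin{proof}
For $r=2,\dots,7$ the values of $3(r+1)(r+2)$ are $36,60,90,126,168,216$, and those of $\alpha_0(r)$ are $60,60,98,133,176,231$. For $r\ge8$,
\[
81\bigl(\alpha_0(r)-3(r+1)(r+2)\bigr)=(27r-99)r^2-519r-407\ge936r-519r-407>0.\qedhere
\]
\end{proof}

As in \cite[Proposition 1]{bbm}, the hypotheses pass to the product, so the theorem can be iterated.

\begin{proposition}
Let $(Y,\Ll)$ be as in Notation \ref{setting}, let $m_1\ge\dots\ge m_k\ge1$, and assume $\alpha\ge3(r+1)(r+m_1)$. Then
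\[
\bigl(Y\times\PP^{m_1}\times\dots\times\PP^{m_k},\ \Ll\boxtimes\Oo(t_1,\dots,t_k)\bigr)
\]
is not secant defective for any $t_1,\dots,t_k\ge2$.
\end{proposition}

\begin{proof}
Put $m:=m_1$. By Theorem \ref{main}, the pair $(X_m,\Ll[t_1])$ is again as in Notation \ref{setting}, and it has dimension $d$. Its number of sections is at least
\[
\binom{m+2}{2}\alpha\ \ge\ 3\cdot\frac{(m+2)(r+1)}{2}\cdot(m+1)d\ \ge\ 3(d+1)(d+m).
\]
Since the remaining factors have dimension at most $m$, we conclude by induction on $k$.
\end{proof}

\section{Proofs of Claims}\label{claims}

Both proofs use the hypothesis $\alpha\ge3(r+1)d$ and the inequality
\begin{equation}\label{basic}
m(r-1)\ge d-2,
\end{equation}
which is a rewriting of $(m-1)(r-2)\ge0$.

\begin{proof}[Proof of Claim \ref{claimA}]
We have $\beta_{j+1}/\beta_j=(m+j)/(j+1)\le m$ and $\beta_j\ge\beta_2=\frac12m(m+1)\alpha$. Hence
\[
\beta_j-v\ \ge\ \Bigl(1-\frac md\Bigr)\beta_j\ \ge\ \frac rd\,\beta_2\ \ge\ \frac32(m+1)r\cdot m(r+1)\ \ge\ \frac32(m+1)rd .
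\]
By \eqref{basic} we have $(m+1)r=d+m(r-1)\ge2(d-1)$, so $du\le\frac12(m+1)rd$. Subtracting gives the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{claimB}]
The assumptions give $(d+1)z'\ge(m+1)\alpha-\beta_2/d-d^2$. Since $\frac{d+1}{r+1}=1+\frac m{r+1}$, we obtain
\[
(d+1)\Bigl(z'-\frac{\alpha}{r+1}\Bigr)\ \ge\ m\alpha\Bigl(\frac r{r+1}-\frac{m+1}{2d}\Bigr)-d^2
\ =\ \frac{m(r-1)(d+r+1)\,\alpha}{2(r+1)d}-d^2 .
\]
By \eqref{basic} and $r\ge2$, the right-hand side is at least
\[
\frac32(d-2)(d+3)-d^2=\frac12(d-3)(d+6),
\]
which is non-negative because $d\ge3$.
\end{proof}

\begin{thebibliography}{ABGO24}

\bibitem[ABGO24]{abgo}
H.~Abo, M.C.~Brambilla, F.~Galuppi and A.~Oneto, \emph{Non-defectivity of Segre--Veronese varieties}, Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 589--602; arXiv:2406.20057.

\bibitem[AOP09]{aop}
H.~Abo, G.~Ottaviani and C.~Peterson, \emph{Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009), 767--792.

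\bibitem[{\AA}dl87]{a}
B.~{\AA}dlandsvik, \emph{Joins and higher secant varieties}, Math. Scand. \textbf{61} (1987), 213--222.

\bibitem[AH92]{ah92}
J.~Alexander and A.~Hirschowitz, \emph{Un lemme d'Horace diff\'erentiel: application aux singularit\'es hyperquartiques de $\PP^5$}, J. Algebraic Geom. \textbf{1} (1992), 411--426.

\bibitem[AH95]{ah95}
J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[AH00]{ah00}
J.~Alexander and A.~Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000), 303--325.

\bibitem[Bal24]{b24}
E.~Ballico, \emph{On the non-defectivity of Segre--Veronese embeddings}, Math. Z. \textbf{308} (2024), doi:10.1007/s00209-024-03573-x.

\bibitem[Bal25]{b25}
E.~Ballico, \emph{Partially symmetric tensors and the non-defectivity of secant varieties of products with a projective line as a factor}, Vietnam J. Math. \textbf{53} (2025), 341--350; arXiv:2306.05932.

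\bibitem[BBM23]{bbm}
E.~Ballico, A.~Bernardi and T.~Ma\'ndziuk, \emph{Tensoring by a plane maintains secant-regularity in degree at least two}, arXiv:2312.01933.

\bibitem[GO22]{go}
F.~Galuppi and A.~Oneto, \emph{Secant non-defectivity via collisions of fat points}, Adv. Math. \textbf{409} (2022); arXiv:2104.02522.

\end{thebibliography}

\end{document}
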